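\documentclass[a4paper,reqno]{amsart}

\usepackage[main=british]{babel}
\usepackage[T1]{fontenc}
\usepackage{microtype,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem*{mainresult}{Main result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\any}{\,\cdot\,}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfk}{\mathfrak{k}}
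\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\inp}{\langle}{\rangle}

\begin{document}

\title[Compatibility of $p$-K\"ahler and SKT structures]{Compatibility
of $p$-K\"ahler and SKT structures on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The Fino--Vezzoni conjecture, now a theorem, says that a compact
  complex manifold with an SKT metric and a balanced metric is
  K\"ahler.  We show that for compact quotients of Lie groups, and more
  generally of homogeneous spaces with compact isotropy, the balanced
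  metric may be replaced by a $p$-K\"ahler form of any degree
  $1\leqslant p\leqslant n-1$, where $n$ is the complex dimension.  The
  balanced case is $p=n-1$.  For invariant structures the result holds
  on every unimodular group, with or without a lattice.  Two-step
  solvable examples show that unimodularity is needed whenever
  $2\leqslant p\leqslant n-1$.  Along the way we prove that a
  homogeneous SKT manifold without an invariant K\"ahler metric carries
  a non-zero closed semi-positive $(1,1)$-form that is Aeppli exact.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The K\"ahler condition $d\sigma=0$ on the fundamental form of a
Hermitian manifold of complex dimension $n$ has two well-studied
weakenings.  The metric is \emph{SKT} if $\partial\dbar\sigma=0$ and
\emph{balanced} if $d(\sigma^{n-1})=0$.  One metric with both properties
is K\"ahler~\cite{AI}.  For two different metrics there is the following
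prediction.

\begin{conjecture}[Fino and Vezzoni \cite{FiV1,FiV2}]
  \label{conj:FV}
  A compact complex manifold that carries an SKT metric and a balanced
  metric is K\"ahler.
\end{conjecture}

Freibert and Swann~\cite{FrSw} proved this for two-step solvmanifolds
with an invariant complex structure that are of pure type or of real
dimension six.  Fusi and Gentili~\cite{FuG} then treated all unimodular
two-step solvable Lie algebras, and Kwong~\cite{Kw} all compact
quotients of homogeneous spaces with compact isotropy; see also Cao and
Chen~\cite{CaC} for Hermitian-symplectic metrics on these spaces.
Finally, Conjecture~\ref{conj:FV} was proved in general by Chen and
Zheng~\cite{ChZ} and by Conti and Marigliano~\cite{CoM}.

The balanced condition is the last of a series.  Following Alessandrini
and Andreatta~\cite{AA}, a complex manifold is \emph{$p$-K\"ahler} if it
has a closed real $(p,p)$-form that is positive on all complex
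$p$-planes.  For $p=1$ this says that the manifold is K\"ahler, and for
$p=n-1$ that it has a balanced metric.  For intermediate $p$ the form
need not come from a metric, and the results above do not apply.  One is
thus led to the following strengthening of Conjecture~\ref{conj:FV}.

\begin{question}
  \label{quest:p}
  Suppose a compact complex manifold of complex dimension $n$ has an SKT
  metric and is $p$-K\"ahler for some $1\leqslant p\leqslant n-1$.  Is
  it K\"ahler?
\end{question}

For $p$-K\"ahler structures on quotients of Lie groups, see for example
\cite{SfT,FiM,FGM}.  On certain classes of manifolds every $p$-K\"ahler
member is known to be balanced, as proposed by Alessandrini and
Bassanelli~\cite{AB}, and then Question~\ref{quest:p} reduces to
Conjecture~\ref{conj:FV}.  This is so for almost Abelian solvmanifolds,
by work of Mainenti and Moroianu~\cite{MM}.  We assume no such
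implication, and answer the question for all~$p$ and all Lie groups.

\begin{mainresult}
  Let $G$ be a connected Lie group, $H$ a compact subgroup and $J$ a
  $G$-invariant complex structure on $G/H$, of complex dimension~$n$.
  Let $1\leqslant p\leqslant n-1$.
  \begin{enumerate}
  \item[\textup{(a)}] If $G$ is unimodular and $G/H$ has an invariant
    SKT metric and an invariant $p$-K\"ahler form, then it has an
    invariant K\"ahler metric.
  \item[\textup{(b)}] Let $\Gamma\subset G$ be a discrete subgroup
    acting freely and cocompactly on $G/H$.  If
    $M=\Gamma\backslash G/H$ has an SKT metric and a $p$-K\"ahler form,
    neither assumed invariant, then $M$ is K\"ahler.
  \end{enumerate}
\end{mainresult}

The main result of~\cite{FrSw} is contained in the case of~(b) with
$p=n-1$, $H$ trivial and $G$ two-step solvable.  What is new here is the
range $2\leqslant p\leqslant n-2$.  Example~\ref{ex:nonunimodular},
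which extends \cite[Example~4.4]{FrSw}, shows that (a) fails without
unimodularity for every $n$ and $p$ with $2\leqslant p\leqslant n-1$.
Our arguments use homogeneity throughout, and we do not settle
Question~\ref{quest:p} for arbitrary compact complex manifolds.

For $p=n-1$, Kwong maximises the volume in an invariant Aeppli class,
using the balanced metric to bound the positive part of the class.  A
$p$-K\"ahler form gives no direct bound of this kind.  Instead we let
the maximisers of a penalised volume escape to infinity and study their
limits.  This leads to Theorem~\ref{th:dichotomy}, which needs no
unimodularity: either the Aeppli class contains a K\"ahler form, or
there is a non-zero semi-positive form $T=(d\alpha)^{1,1}$ that is
\emph{closed}.  This is analogous to a theorem of Lamari~\cite{La} on
non-K\"ahler surfaces.  If the leaves of $\ker T$ have dimension at
most~$p$, then a power of $T$ rules out a $p$-K\"ahler form.  Otherwise
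the leaves are K\"ahler by induction, and we reach a contradiction by an
argument in the spirit of Blanchard's work on fibrations~\cite{Bl}.

In \S\ref{sec:prelims} we collect facts about positive forms and
translate the problem to Lie algebras.  Theorem~\ref{th:dichotomy} is
proved in \S\ref{sec:SKT}.  The main result and the examples are in
\S\ref{sec:compatibility}.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Positive forms}

Let $(V,J)$ be a vector space of complex dimension~$n$.  For a one-form
$\xi$ we put $J\xi=-\xi\circ J$.  A real $(1,1)$-form $\sigma$ is
\emph{semi-positive} if $\sigma(X,JX)\geqslant0$ for all~$X$.  Its
kernel is then a complex subspace, whose complex codimension we call the
\emph{rank}.  If $\sigma$ is positive, it defines the inner product
$\inp{\any,\any}=\sigma(\any,J\any)$, and the trace of a two-form $\psi$
is given by
\begin{equation*}
  n\,\psi\wedge\sigma^{n-1}=(\tr_\sigma\psi)\,\sigma^n.
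\end{equation*}
This depends only on $\psi^{1,1}$ and is the derivative of
$\log\det\sigma$ in the direction~$\psi^{1,1}$.  For real one-forms,
$\tr_\sigma(\zeta\wedge J\xi)=\inp{\zeta,\xi}$.

\begin{definition}
  A real $(p,p)$-form is \emph{transverse} if it restricts to a positive
  volume form on each complex $p$-dimensional subspace.  A
  \emph{$p$-K\"ahler form} is a closed transverse $(p,p)$-form.  A real
  $(1,1)$-form $\sigma$ is \emph{pluriclosed} if
  $\partial\dbar\sigma=0$, and is an \emph{SKT form} if it is also
  positive.
\end{definition}

\begin{lemma}
  \label{le:transverse}
  Let $\Omega$ be a transverse $(p,p)$-form and $\sigma_0$ a positive
  $(1,1)$-form on~$V$.  There is a $c>0$ such that each
  semi-positive~$\sigma$, with eigenvalues
  $\lambda_1\geqslant\dots\geqslant\lambda_n$ relative to $\sigma_0$,
  satisfies
  \begin{equation*}
    \sigma^{n-p}\wedge\Omega\geqslant
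    c\,\lambda_1\dotsm\lambda_{n-p}\,\sigma_0^n.
  \end{equation*}
  In particular, $\sigma^{n-p}\wedge\Omega>0$ when $\sigma$ has rank at
  least $n-p$.
\end{lemma}

\begin{proof}
  Diagonalise $\sigma$ in a $\sigma_0$-unitary basis and expand.  Each
  term is a product of $n-p$ eigenvalues and the value of $\Omega$ on a
  coordinate $p$-plane.  Such values have a positive lower bound, since
  the Grassmannian is compact.
\end{proof}

\subsection{Complex pairs}

A homogeneous space $G/H$ as in the main result gives the following
data.

\begin{definition}
  A \emph{complex pair} $(\mfg,\mfh,J)$ consists of a real Lie
  algebra~$\mfg$, a subalgebra $\mfh$ such that $\ad(\mfh)$ preserves an
  inner product on~$\mfg$, and an $\mfh$-invariant complex structure $J$
  on $\mfg/\mfh$ for which the preimage $\mfq\subset\mfg_\bC$ of
  $(\mfg/\mfh)^{0,1}$ is a subalgebra.  Its \emph{dimension} is
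  $n=\dim_\bC\mfg/\mfh$.
\end{definition}

Let $\mfk\supset\mfh$ be a subalgebra.  A form
$\varphi\in\Lambda\mfg^*$ is \emph{$\mfk$-horizontal} if
$X\hook\varphi=0$ for all $X\in\mfk$.  It is \emph{$\mfk$-basic} if both
$\varphi$ and $d\varphi$ are $\mfk$-horizontal, that is, if it is a
$\mfk$-invariant form on $\mfg/\mfk$.  We write $\cA_\mfk$ for the
differential algebra of real $\mfk$-basic forms, and $\cA=\cA_\mfh$.
Forms \emph{on the pair} are elements of $\cA$ or of its
complexification.  They decompose into types, and $d=\partial+\dbar$.
For $\xi\in\cA^1$ we put
\begin{equation*}
  D\xi=(d\xi)^{1,1}=\partial\xi^{0,1}+\dbar\xi^{1,0}.
\end{equation*}
This form is pluriclosed.  The \emph{Aeppli class} of a pluriclosed form
$\sigma$ is $\sigma+D\cA^1$.

If $\mfk/\mfh$ is $J$-invariant, then $(\mfk,\mfh,J)$ is again a complex
pair.  Every form on it extends to a form of the same type on
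$(\mfg,\mfh,J)$, because $\mfk/\mfh$ has a complement in $\mfg/\mfh$
that is preserved by $\mfh$ and~$J$.

We need the usual substitute for Stokes' Theorem, cf.~\cite{CaC}.

\begin{lemma}
  \label{le:Stokes}
  If $\mfg$ is unimodular, then $d\cA^{2n-1}=0$.
\end{lemma}

\begin{proof}
  Fix a non-zero $\nu\in\cA^{2n}$.  Each element of $\cA^{2n-1}$ is
  $X\hook\nu$ for some $X$ in an $\mfh$-invariant complement of~$\mfh$,
  and invariance gives $[\mfh,X]=0$.  Thus the traces of $\ad(X)$ on
  $\mfg$ and on $\mfg/\mfh$ agree, and
  $d(X\hook\nu)=-\tr(\ad(X))\,\nu=0$.
\end{proof}

The passage to compact quotients is by averaging.

\begin{proposition}[{\cite[Proposition~A.1]{Kw}}]
  \label{pro:average}
  Let $M=\Gamma\backslash G/H$ be as in part~\textup{(b)} of the main
  result.  Then $G$ is unimodular.  Lifting a form $\varphi$ from $M$ to
  $G/H$ and averaging its translates $L_g^*\varphi$ over
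  $\Gamma\backslash G$ gives a $G$-invariant form.  This operation
  preserves types and commutes with~$d$. \qed
\end{proposition}

Each $L_g$ is a biholomorphism, so averaging takes SKT forms to SKT
forms and $p$-K\"ahler forms to $p$-K\"ahler forms.

\section{Homogeneous SKT geometry}
\label{sec:SKT}

In this section $(\mfg,\mfh,J)$ is any complex pair; $\mfg$ need not be
unimodular.

\subsection{Projectable forms}

\begin{definition}
  A non-zero semi-positive $(1,1)$-form $\sigma\in\cA$ is
  \emph{projectable} if it is pluriclosed and $X\hook d\sigma=0$ for all
  $X$ in $\mfk=\ker\sigma\subset\mfg$.
\end{definition}

SKT forms are projectable, as are non-zero closed semi-positive forms.
If $\sigma$ is projectable, then $X\hook\sigma=0=\mathcal L_X\sigma$ for
$X\in\mfk$.  Hence $\mfk$ is a subalgebra, and it acts on
$V=\mfg/\mfk$ preserving the non-degenerate form~$\sigma$.  The space
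$V$ inherits the complex structure~$J$, but $\mfk$ need not preserve it.
The next lemma gets round this difficulty.  It is an algebraic version
of the theorem of the fixed part for variations of Hodge structure,
see~\cite{Sch}.

\begin{lemma}
  \label{le:fixedpart}
  If $\mfk$ is the kernel of a projectable form~$\sigma$, then each type
  component of a $\mfk$-basic form is $\mfk$-basic.
\end{lemma}

\begin{proof}
  Give $\Lambda^mV_\bC^*$ the Hermitian inner product defined
  by~$\sigma$, and let $\rho$ be the representation of $\mfk_\bC$ on
  this space.  The $J$-linear part of an element of
  $\mathfrak{sp}(V,\sigma)$ is skew-symmetric and the $J$-anti-linear
  part is symmetric.  Accordingly $\rho=a+b$, where $a$ preserves types,
  $b$ is a sum of operators of bidegrees $(1,-1)$ and $(-1,1)$, and
  \begin{equation*}
    a(\bar Z)=-a(Z)^*,\qquad b(\bar Z)=b(Z)^*.
  \end{equation*}
  The space $\mfk^-=\mfk_\bC\cap\mfq$ and its conjugate span $\mfk_\bC$.
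  For $Z\in\mfk^-$, the operator $\ad(Z)$ preserves $\mfq$ and hence
  $V^{0,1}$, so $b(Z)$ has bidegree $(1,-1)$.

  Let $\varphi\ne0$ be invariant, and let $\varphi_0$ be its non-zero
  component of type $(s,m-s)$ with $s$ least.  For $Z\in\mfk^-$, the
  $(s,m-s)$-part of $\rho(Z)\varphi=0$ and the $(s-1,m-s+1)$-part of
  $\rho(\bar Z)\varphi=0$ give
  \begin{equation*}
    a(Z)\varphi_0=0,\qquad b(Z)^*\varphi_0=0.
  \end{equation*}
  The first equation implies $\inp{\rho(Y)\varphi_0,\varphi_0}=0$ for
  every $Y\in\mfk_\bC$.  Taking $Y=[Z,\bar Z]$, we get
  \begin{equation*}
    0=\inp[\big]{([b(Z),b(Z)^*]-[a(Z),a(Z)^*])\varphi_0,\varphi_0}
    =-\abs{b(Z)\varphi_0}^2-\abs{a(Z)^*\varphi_0}^2.
  \end{equation*}
  So $\rho(Z)\varphi_0=0=\rho(\bar Z)\varphi_0$, and $\varphi_0$ is
  invariant.  Now repeat the argument for $\varphi-\varphi_0$.
\end{proof}

In particular, $J$ preserves $\cA^1_\mfk$, and $D\xi$ is $\mfk$-basic
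for $\xi\in\cA^1_\mfk$.

Let $\sigma$ be projectable, with kernel $\mfk$ and rank~$r$.  We take
traces and norms of $\mfk$-basic forms on $V=\mfg/\mfk$.  The equation
$d(\sigma^{r-1})=\theta\wedge\sigma^{r-1}$ defines the Lee form
$\theta\in\cA^1_\mfk$.  Consider the linear functional
\begin{equation*}
  z_\sigma\colon\cA^1_\mfk\to\bR,\qquad z_\sigma(\xi)=\tr_\sigma d\xi,
\end{equation*}
and write $\norm{z_\sigma}$ for its norm with respect to~$\sigma$.  The
following estimate comes from the identity that shows that balanced SKT
metrics are K\"ahler~\cite{AI}.

\begin{lemma}
  \label{le:torsion}
  There are positive constants $c_r$ and $C_r$, depending only on~$r$,
  with
  \begin{equation*}
    z_\sigma(J\theta)\leqslant-c_r\abs{d\sigma}_\sigma^2
    \quad\text{and}\quad
    \abs{d\sigma}_\sigma\leqslant C_r\norm{z_\sigma}.
  \end{equation*}
\end{lemma}

\begin{proof}
  For $r=1$, both $d\sigma$ and $\theta$ vanish.  For $r\geqslant2$,
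  write $\partial\sigma=\lambda\wedge\sigma+P$ on~$V$, with
  $P\wedge\sigma^{r-2}=0$; when $r=2$, terms containing $P$ are absent.
  Then $\theta=(r-1)(\lambda+\bar\lambda)$.  Applying $\partial$ to
  $\dbar\sigma\wedge\sigma^{r-2}=\bar\lambda\wedge\sigma^{r-1}$ and
  using $\partial\dbar\sigma=0$ gives
  \begin{equation*}
    (r-2)\bigl(\lambda\wedge\bar\lambda\wedge\sigma^{r-1}
    +P\wedge\bar P\wedge\sigma^{r-3}\bigr)
    =\bigl(\partial\bar\lambda
    +(r-1)\lambda\wedge\bar\lambda\bigr)\wedge\sigma^{r-1}.
  \end{equation*}
  As $(dJ\theta)^{1,1}=2(r-1)\re(i\partial\bar\lambda)$, it follows that
  \begin{equation*}
    dJ\theta\wedge\sigma^{r-1}
    =2(r-1)\bigl(-i\lambda\wedge\bar\lambda\wedge\sigma^{r-1}
    +(r-2)\,iP\wedge\bar P\wedge\sigma^{r-3}\bigr).
  \end{equation*}
  By the Hodge--Riemann relations for primitive $(2,1)$-forms,
  $iP\wedge\bar P\wedge\sigma^{r-3}$ is a negative multiple of
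  $\abs P^2\sigma^r$.  This proves the first inequality.  The second
  follows, since $J\theta\in\cA^1_\mfk$ and $\abs{J\theta}_\sigma$ is
  bounded by a universal multiple of $\abs{d\sigma}_\sigma$.
\end{proof}

\subsection{Two variational problems}

In the next two proofs, $\tr$, $\det$ and $\abs{\any}_0$ refer to a
fixed positive form $\sigma_0$ on~$V$, and $C$ denotes constants that
are independent of~$\eps$.  The first problem is a penalised version of
the one in~\cite{Kw}.

\begin{proposition}
  \label{pro:first}
  Let $\sigma_0$ be projectable with kernel~$\mfk$.  Then at least one
  of the following holds:
  \begin{enumerate}
  \item[\textup{(i)}] $\sigma_0+D\cA^1_\mfk$ contains a closed form that
    is positive on $V=\mfg/\mfk$;
  \item[\textup{(ii)}] $D\cA^1_\mfk$ contains a projectable form.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $r$ be the rank of $\sigma_0$.  By Lemma~\ref{le:fixedpart}, the
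  elements of $\sigma_0+D\cA^1_\mfk$ that are positive on $V$ are
  projectable with kernel~$\mfk$.  For $0<\eps\leqslant1$, the function
  $\log\det\sigma-\eps\tr\sigma$ has compact superlevel sets in the cone
  of positive forms.  It thus has a maximum among these elements, say at
  $\sigma=\sigma_\eps$, and
  \begin{equation}
    \label{eq:EL}
    \tr_\sigma\psi=\eps\tr\psi\qquad
    \text{for all $\psi\in D\cA^1_\mfk$.}
  \end{equation}
  Put $m=\tr\sigma$.  Taking $\psi=\sigma-\sigma_0$ gives
  $\eps m+\tr_\sigma\sigma_0=r+\eps r\leqslant2r$, so
  \begin{equation*}
    \eps m\leqslant2r,\qquad
    \sigma_0/(2r)\leqslant\sigma\leqslant m\sigma_0.
  \end{equation*}
  Also, \eqref{eq:EL} implies
  $\abs{z_\sigma(\xi)}\leqslant C\eps\abs\xi_0\leqslant
  C\eps m^{1/2}\abs\xi_\sigma$.  By Lemma~\ref{le:torsion},
  \begin{equation}
    \label{eq:small}
    \abs{d\sigma}_\sigma\leqslant C\eps m^{1/2}\leqslant 2rC\,m^{-1/2}.
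  \end{equation}

  If $m$ stays bounded along a sequence $\eps\to0$, then a subsequence
  of the $\sigma_\eps$ converges to a form that is positive on~$V$.  It
  is closed by~\eqref{eq:small}, so (i) holds.

  Otherwise $m\to\infty$.  Along a subsequence, $\sigma_\eps/m$
  converges to a semi-positive $T\in D\cA^1_\mfk$ of trace one.  For
  $X,Y,Z\in\mfg$, equation~\eqref{eq:small} gives
  \begin{equation*}
    \frac{\abs{d\sigma(X,Y,Z)}}{m}\leqslant
    C\,\frac{\abs X_\sigma}{m^{1/2}}\,\frac{\abs Y_\sigma}{m^{1/2}}\,
    \frac{\abs Z_\sigma}{m^{1/2}}.
  \end{equation*}
  The three fractions are bounded, and the first tends to zero if
  $X\in\ker T$.  Hence $X\hook dT=0$ for such~$X$, and $T$ is
  projectable.
\end{proof}

The second problem concerns exact forms $\tau$ that tame $J$ on~$V$.  It
compares the volumes of $\tau$ and $\tau^{1,1}$, a comparison also used
in~\cite{DP,CaC}.

\begin{proposition}
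  \label{pro:second}
  Let $\mfk$ be the kernel of a projectable form, and suppose that
  $\sigma_0=D\xi_0$ is positive on $V=\mfg/\mfk$ for some
  $\xi_0\in\cA^1_\mfk$.  Then $D\cA^1_\mfk$ contains a non-zero closed
  semi-positive form.
\end{proposition}

\begin{proof}
  Let $r=\dim_\bC V$.  Consider the open cone of those
  $\tau\in d\cA^1_\mfk$ for which $\sigma=\tau^{1,1}$ is positive
  on~$V$.  Each such $\sigma$ is projectable with kernel~$\mfk$, by
  Lemma~\ref{le:fixedpart}.  Define a $\mfk$-equivariant endomorphism
  $S$ of $V$ by $Y\hook(\tau-\sigma)=SY\hook\sigma$.  As $\tau-\sigma$
  has no $(1,1)$-part, the inner product of $\sigma$ satisfies
  \begin{equation*}
    \inp{SY,Y}=(\tau-\sigma)(Y,JY)=0.
  \end{equation*}
  So $S$ is skew-symmetric, and $\tau^r=\det_\bR(1+S)^{1/2}\sigma^r$.
  Writing $\norm S$ for the operator norm with respect to~$\sigma$, we
  get
  \begin{equation}
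    \label{eq:N}
    \cN(\tau)\coloneqq\log(\tau^r/\sigma^r)
    \geqslant\tfrac12\log(1+\norm S^2).
  \end{equation}
  It follows that, for $\eps>0$, the function
  \begin{equation*}
    \Phi_\eps(\tau)=\cN(\tau)+\eps(\tr\sigma-\log\det\sigma)
  \end{equation*}
  has compact sublevel sets in our cone.  Let $\tau=\tau_\eps$ be a
  minimiser.  Since $\cN$ is invariant under scaling, $\tr\sigma=r$, and
  so $\sigma\leqslant r\sigma_0$.  The coefficient of $\eps$ is least at
  $\sigma_0$, so $\cN(\tau)\leqslant\cN(d\xi_0)$.  By~\eqref{eq:N},
  $\norm S\leqslant C$.

  We now choose a variation.  Let $V^\mfk$ be the space of vectors in
  $V$ annihilated by~$\mfk$.  The map $Y\mapsto Y\hook\sigma$ is an
  isomorphism $V^\mfk\to\cA^1_\mfk$.  The space $\cA^{2r}_\mfk$ is
  one-dimensional, so we may define a linear functional $\dv$ on
  $V^\mfk$ by $d(Y\hook\nu)=\dv(Y)\nu$ for all $\nu\in\cA^{2r}_\mfk$.
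  Taking $\nu=\tau^r$ and then $\nu=\sigma^r$, we find
  \begin{equation}
    \label{eq:div}
    r\,d(Y\hook\tau)\wedge\tau^{r-1}=\dv(Y)\,\tau^r,\qquad
    z_\sigma(Y\hook\sigma)=\dv(Y)-\theta(Y),
  \end{equation}
  where $\theta$ is the Lee form of~$\sigma$.  Define $X\in V^\mfk$ by
  \begin{equation*}
    \inp{X,Y}=z_\sigma(Y\hook\sigma)\qquad
    \text{for all $Y\in V^\mfk$,}
  \end{equation*}
  and put $\xi=X\hook\tau=(X+SX)\hook\sigma$.  As $S$ is skew-symmetric,
  $z_\sigma(\xi)=\abs X_\sigma^2$.  By~\eqref{eq:div}, the derivative of
  $\cN$ in the direction $d\xi$ is therefore
  \begin{equation*}
    \dv(X)-z_\sigma(\xi)=\dv(X)-z_\sigma(X\hook\sigma)=\theta(X).
  \end{equation*}
  The vector $\theta^\sharp$ dual to $\theta$ has
  $\theta^\sharp\hook\sigma=J\theta\in\cA^1_\mfk$, so it lies
  in~$V^\mfk$.  Lemma~\ref{le:torsion} now gives
  \begin{equation*}
    \theta(X)=\inp{X,\theta^\sharp}=z_\sigma(J\theta)
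    \leqslant-c_r\abs{d\sigma}_\sigma^2.
  \end{equation*}
  The derivative of $\Phi_\eps$ in the direction $d\xi$ is
  $\theta(X)+\eps(\tr D\xi-\abs X_\sigma^2)$, and it vanishes.  Using
  the bounds on $\sigma$ and $S$, we obtain
  \begin{equation*}
    c_r\abs{d\sigma}_\sigma^2+\eps\abs X_\sigma^2
    \leqslant\eps\tr D\xi\leqslant C\eps\abs X_\sigma.
  \end{equation*}
  Thus $c_r\abs{d\sigma}_\sigma^2\leqslant C^2\eps/4$.  As
  $\sigma\leqslant r\sigma_0$, we also have $\abs{d\sigma}_0\to0$ when
  $\eps\to0$.  A subsequence of the forms $\tau_\eps^{1,1}$ then
  converges to a closed semi-positive element of $D\cA^1_\mfk$ of
  trace~$r$.
\end{proof}

\subsection{Closed semi-positive forms}

\begin{theorem}
  \label{th:dichotomy}
  Let $\sigma$ be an SKT form on a complex pair $(\mfg,\mfh,J)$.  If the
  Aeppli class of $\sigma$ contains no K\"ahler form, then there is an
  $\alpha\in\cA^1$ such that $T=(d\alpha)^{1,1}$ is non-zero, closed and
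  semi-positive.
\end{theorem}

\begin{proof}
  Applied to $\sigma$, Proposition~\ref{pro:first} shows that $D\cA^1$
  contains projectable forms.  Choose one of least rank, say $T_0$ with
  kernel~$\mfk$, and apply Proposition~\ref{pro:first} to it.  In
  case~(i), the closed form obtained lies in $D\cA^1$ and we are done.
  In case~(ii), we get a projectable form $D\xi_0$ with
  $\xi_0\in\cA^1_\mfk$.  Its kernel contains~$\mfk$, and so equals
  $\mfk$ by minimality.  Now use Proposition~\ref{pro:second}.
\end{proof}

\section{Compatibility of \texorpdfstring{$p$}{p}-K\"ahler and SKT
structures}
\label{sec:compatibility}

\subsection{The inductive step}

\begin{theorem}
  \label{th:compatibility}
  Let $(\mfg,\mfh,J)$ be a complex pair of dimension $n$ with $\mfg$
  unimodular.  Suppose it has a $p$-K\"ahler form $\Omega$ for some
  $1\leqslant p\leqslant n-1$.  Then the Aeppli class of each SKT form
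  contains a K\"ahler form.
\end{theorem}

The proof occupies this subsection and the next.  We use induction
on~$n$, there being nothing to prove for $n\leqslant1$.  Suppose that
the conclusion fails for an SKT form~$\sigma_0$.  Let $T=D\alpha$ be as
in Theorem~\ref{th:dichotomy}, with kernel $\mfk$ and rank
$r\geqslant1$, and put
\begin{equation*}
  f=\dim_\bC\mfk/\mfh=n-r.
\end{equation*}

If $f\leqslant p$, then $r\geqslant n-p$, and
Lemma~\ref{le:transverse} gives
\begin{equation*}
  0<T^{n-p}\wedge\Omega=d(\alpha\wedge T^{n-p-1}\wedge\Omega).
\end{equation*}
This contradicts Lemma~\ref{le:Stokes}.

From now on we assume $f>p$ and write $j=f-p$, so that
$1\leqslant j<f$.  The action of $\mfk$ on $\mfg/\mfk$ is symplectic,
hence trace-free, and so $\mfk$ is unimodular.  The restrictions of
$\sigma_0$ and $\Omega$ are an SKT form and a $p$-K\"ahler form on
$(\mfk,\mfh,J)$.  By induction:
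\begin{equation}
  \label{eq:induction}
  \text{each SKT form on $(\mfk,\mfh,J)$ has a K\"ahler form in its
  Aeppli class.}
\end{equation}

Let $F^a$ be the space of real or complex forms on $(\mfg,\mfh,J)$ that
lie in the $a$th power of the ideal of $\Lambda\mfg_\bC^*$ generated by
the annihilator of~$\mfk$.  Each $F^a$ is the sum of its type
components, and
\begin{equation*}
  F^a\wedge F^b\subset F^{a+b},\qquad F^{2r+1}=0,\qquad T\in F^2.
\end{equation*}
The space $F^1$ is the kernel of restriction to~$\mfk$, so
$dF^1\subset F^1$.  Moreover, $T^r\wedge\varphi=0$ if and only if
$\varphi|_\mfk=0$.

\begin{lemma}
  \label{le:signs}
  Let $\sigma$ be a real $(1,1)$-form whose restriction to $\mfk/\mfh$
  is positive.  If $\beta\in F^1$ has type $(2,0)$ and $\psi\in F^1$ is
  real of type $(1,1)$, then
  \begin{equation*}
    \beta\wedge\bar\beta\wedge T^{r-1}\wedge\sigma^{f-1}\geqslant0,
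    \qquad
    \psi^2\wedge T^{r-1}\wedge\sigma^{f-1}\leqslant0.
  \end{equation*}
  Equality holds if and only if $\beta\in F^2$, respectively
  $\psi\in F^2$.
\end{lemma}

\begin{proof}
  The expressions depend only on $\sigma|_\mfk$ and on $\beta$ and
  $\psi$ modulo~$F^2$.  Choose a basis $\varphi^a,\chi^b$ of
  $(1,0)$-forms on $\mfg/\mfh$ with $T=i\sum\chi^b\wedge\bar\chi^b$ and
  $\sigma|_\mfk=i\sum\varphi^a\wedge\bar\varphi^a|_\mfk$.  Up to terms
  that are $\mfk$-horizontal, we have
  $\beta=\sum\beta_{ab}\,\varphi^a\wedge\chi^b$ and
  $\psi=2\re\sum\psi_{ab}\,\varphi^a\wedge\bar\chi^b$.  The two
  expressions are then positive multiples of
  $\sum\abs{\beta_{ab}}^2\,T^r\wedge\sigma^f$ and
  $-\sum\abs{\psi_{ab}}^2\,T^r\wedge\sigma^f$.
\end{proof}

For $\zeta\in\cA^1$ and any real $(1,1)$-form $\sigma\in\cA$,
Lemma~\ref{le:Stokes} gives
\begin{equation}
  \label{eq:key}
  D\zeta\wedge T^{r-1}\wedge\sigma^m\wedge\Psi
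  =m\,\zeta\wedge T^{r-1}\wedge d\sigma\wedge\sigma^{m-1}\wedge\Psi
\end{equation}
when $(m,\Psi)$ is either $(f,1)$ or $(j,\Omega)$.  The contradiction
will come from comparing these two cases.  We introduce the spaces
\begin{equation*}
  U=\{\xi\in\cA^1:D\xi\in F^2\}\subset
  W=\{\zeta\in\cA^1:D\zeta\in F^1\},
\end{equation*}
and define a linear functional $c$ on $U$ by
\begin{equation*}
  D\xi\wedge T^{r-1}=c(\xi)\,T^r.
\end{equation*}
Note that $\alpha\in U$ and $c(\alpha)=1$.  Also, $W$ contains each
$\zeta\in\cA^1$ whose restriction to $\mfk$ is closed.

\subsection{K\"ahler leaves}

We first show that $c(\xi)$ depends only on $\xi|_\mfk$.

\begin{lemma}
  \label{le:horizontal}
  If $\xi\in U$ vanishes on $\mfk$, then $c(\xi)=0$.
\end{lemma}

\begin{proof}
  We begin by adapting a K\"ahler form to~$\Omega$.
  By~\eqref{eq:induction}, there is a K\"ahler form $\kappa_0$ on
  $(\mfk,\mfh,J)$.  Consider the K\"ahler forms $\kappa$ on this pair
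  with $\kappa^f=\kappa_0^f$.  Their eigenvalues
  $\lambda_1\geqslant\dots\geqslant\lambda_f$ relative to $\kappa_0$
  have product one.  By Lemma~\ref{le:transverse}, an upper bound on
  $\kappa^j\wedge\Omega|_\mfk$ bounds $\lambda_1\dotsm\lambda_j$ above.
  As $j<f$, it bounds $\lambda_{j+1}$ below, hence $\lambda_1$ above and
  $\lambda_f$ below.  So $\kappa^j\wedge\Omega|_\mfk$ attains a minimum,
  and we fix a minimiser~$\kappa$.  It minimises
  $(\kappa^j\wedge\Omega)^{1/j}/(\kappa^f)^{1/f}$ among all K\"ahler
  forms.  Therefore, on~$\mfk$,
  \begin{equation}
    \label{eq:adapted}
    \frac{\psi\wedge\kappa^{j-1}\wedge\Omega}{\kappa^j\wedge\Omega}
    =\frac{\psi\wedge\kappa^{f-1}}{\kappa^f}
  \end{equation}
  for each closed real $(1,1)$-form~$\psi$.

  In fact \eqref{eq:adapted} holds for every closed real two-form $\psi$
  on $(\mfk,\mfh,J)$.  Both sides depend only on $\psi^{1,1}$, which is
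  pluriclosed.  Applying \eqref{eq:induction} to $\kappa+t\psi^{1,1}$
  for small $t>0$ shows that $\psi^{1,1}$ is the sum of a closed form
  and a form $D\zeta$.  On $D\zeta$ both sides vanish, by
  Lemma~\ref{le:Stokes} for~$\mfk$.

  Extend $\kappa$ to a real $(1,1)$-form $\sigma\in\cA$.  The forms
  $\xi$, $d\xi$ and $d\sigma$ all lie in $F^1$, so
  $\xi\wedge d\xi\wedge T^{r-1}\wedge d\sigma\in F^{2r+1}=0$.  Put
  $\beta=(d\xi)^{2,0}$.  As $(D\xi)^2\wedge T^{r-1}\in F^{2r+2}=0$,
  Lemma~\ref{le:Stokes} gives
  \begin{equation*}
    0=d(\xi\wedge d\xi\wedge T^{r-1}\wedge\sigma^{f-1})
    =2\,\beta\wedge\bar\beta\wedge T^{r-1}\wedge\sigma^{f-1}.
  \end{equation*}
  By Lemma~\ref{le:signs}, $\beta\in F^2$.  Thus $d\xi\in F^2$, and
  $\xi$ is $\mfk$-basic.

  Choose $X$ in an $\mfh$-invariant complement of $\mfk$ with
  $X\hook T=\xi$.  Since $T$ and $\xi$ are $\mfk$-invariant, we have
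  $[X,\mfk]\subset\mfk$, and then $[X,\mfh]=0$.  So $\ad(X)$ restricts
  to a derivation of~$\mfk$, and
  \begin{equation*}
    \psi=(X\hook d\sigma)|_\mfk
    =\mathcal L_X\kappa-d\bigl((X\hook\sigma)|_\mfk\bigr)
  \end{equation*}
  is a closed two-form on $(\mfk,\mfh,J)$.  For $(m,\Psi)$ as
  in~\eqref{eq:key}, put $\Theta=d\sigma\wedge\sigma^{m-1}\wedge\Psi$.
  Then $T^r\wedge\Theta$ has degree $2n+1$ and so vanishes, whence
  \begin{equation*}
    r\,\xi\wedge T^{r-1}\wedge\Theta=(X\hook T^r)\wedge\Theta
    =-T^r\wedge(X\hook\Theta).
  \end{equation*}
  As $d\sigma|_\mfk=0$, equation~\eqref{eq:key} becomes
  \begin{equation*}
    r\,c(\xi)\,\kappa^m\wedge\Psi=-m\,\psi\wedge\kappa^{m-1}\wedge\Psi
    \qquad\text{on $\mfk$.}
  \end{equation*}
  The two choices of $(m,\Psi)$, together with~\eqref{eq:adapted}, give
  $c(\xi)/j=c(\xi)/f$.  Hence $c(\xi)=0$.
\end{proof}

We now make a new choice of~$\kappa$.  By~\eqref{eq:induction}, and
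extending a one-form from $\mfk$ to~$\mfg$, we find a pluriclosed form
$\sigma_1\in\sigma_0+D\cA^1$ such that $\kappa=\sigma_1|_\mfk$ is
K\"ahler.  Write $\inp{\any,\any}_\kappa$ for the inner product of the
restrictions of one-forms to~$\mfk$.  By Lemma~\ref{le:horizontal},
there is a $\xi_0\in U$ with
\begin{equation*}
  c(\xi)=\inp{\xi,\xi_0}_\kappa\qquad\text{for all $\xi\in U$.}
\end{equation*}
Since $c(\alpha)=1$, we have $\xi_0|_\mfk\ne0$.

Each $\sigma\in\sigma_1+DW$ is pluriclosed and restricts to~$\kappa$, so
$\nu=T^r\wedge\sigma^f$ is a volume form that does not depend
on~$\sigma$.  Define a linear functional $L_\sigma$ on $W$ by
\begin{equation*}
  D\zeta\wedge T^{r-1}\wedge\sigma^f=L_\sigma(\zeta)\,\nu.
\end{equation*}
It agrees with $c$ on~$U$.

\begin{lemma}
  \label{le:gauge}
  There is a $\sigma\in\sigma_1+DW$ with
  $L_\sigma(\zeta)=\inp{\zeta,\xi_0}_\kappa$ for all $\zeta\in W$.  Any
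  such $\sigma$ has $d\sigma\in F^2$.
\end{lemma}

\begin{proof}
  Define a symmetric bilinear form $b$ on $W$ by
  \begin{equation*}
    b(\zeta,\zeta')\,\nu
    =-f\,D\zeta\wedge D\zeta'\wedge T^{r-1}\wedge\sigma_1^{f-1}.
  \end{equation*}
  By Lemma~\ref{le:signs}, $b$ is positive semi-definite with null
  space~$U$.  As $DW\subset F^1$ and $F^{2r+1}=0$, we have
  \begin{equation*}
    L_{\sigma_1+D\zeta'}=L_{\sigma_1}-b(\any,\zeta').
  \end{equation*}
  So every functional on $W$ that agrees with $c$ on $U$ is of the
  form~$L_\sigma$.  This proves the first statement.

  For the second, let $B$ be the $\sigma$-orthogonal complement of
  $\mfk/\mfh$ in $\mfg/\mfh$.  It is preserved by $\mfh$ and~$J$.  For
  large~$s$,
  \begin{equation*}
    \sigma_s=\sigma+sT=\kappa\oplus(\sigma|_B+sT)
  \end{equation*}
  is an SKT form with $d\sigma_s=d\sigma$.  Let $\zeta\in\cA^1$.  As
  $\kappa$ is closed, Lemma~\ref{le:Stokes} for $\mfk$ gives
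  $\tr_\kappa(d\zeta|_\mfk)=0$.  Hence
  \begin{equation*}
    z_{\sigma_s}(\zeta)=\tr_{\sigma|_B+sT}(d\zeta|_B)
    =s^{-1}\tr_T(d\zeta|_B)+O(s^{-2})\abs\zeta,
  \end{equation*}
  where $\abs\any$ is a fixed norm.  If $\zeta$ vanishes on~$\mfk$, then
  $\zeta\in W$ and
  \begin{equation*}
    \tr_T(d\zeta|_B)=rL_\sigma(\zeta)=r\inp{\zeta,\xi_0}_\kappa=0.
  \end{equation*}
  In general, write $\zeta=\zeta'+\zeta''$ in $\cA^1$, with $\zeta'$
  vanishing on $B$ and $\zeta''$ vanishing on~$\mfk$.  With constants
  $C$ independent of~$s$, we have
  $\abs{\zeta'}\leqslant C\abs\zeta_{\sigma_s}$ and
  $\abs{\zeta''}\leqslant Cs^{1/2}\abs\zeta_{\sigma_s}$.  It follows
  that $\norm{z_{\sigma_s}}=O(s^{-1})$, and Lemma~\ref{le:torsion} gives
  $\abs{d\sigma}_{\sigma_s}=O(s^{-1})$.

  The $\sigma_s$-length of a vector in $\mfk$ is independent of~$s$, and
  that of any vector in $\mfg$ is $O(s^{1/2})$.  So
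  $d\sigma(X,X',Y)=O(s^{-1/2})$ for $X,X'\in\mfk$ and $Y\in\mfg$.  The
  left-hand side does not depend on~$s$, so it is zero.  This says that
  $d\sigma\in F^2$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:compatibility}]
  Let $\sigma$ be as in Lemma~\ref{le:gauge}.  Then
  $T^{r-1}\wedge\partial\sigma$ lies in $F^{2r}$, so it equals
  $T^r\wedge w$ for a $(1,0)$-form $w$ on the pair.  It is closed, since
  $dT=0$ and $\partial\dbar\sigma=0$, so $dw|_\mfk=0$.  Define
  $u\in\cA^1$ by $Ju=w+\bar w$.  Then $u=i(w-\bar w)$ is closed
  on~$\mfk$, so $u\in W$, and
  \begin{equation*}
    T^{r-1}\wedge d\sigma=T^r\wedge Ju.
  \end{equation*}

  Equation~\eqref{eq:key} with $(m,\Psi)=(f,1)$ now reads
  $L_\sigma(\zeta)=\inp{\zeta,u}_\kappa$ for $\zeta\in W$.  Thus
  $\inp{\zeta,u-\xi_0}_\kappa=0$ for all $\zeta\in W$, and taking
  $\zeta=u-\xi_0$ shows that $u|_\mfk=\xi_0|_\mfk\ne0$.  In particular,
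  $c(\xi_0)=\abs u_\kappa^2$.

  Next use \eqref{eq:key} with $\zeta=\xi_0$ and $(m,\Psi)=(j,\Omega)$.
  It gives
  \begin{equation}
    \label{eq:last}
    \abs u_\kappa^2\,\kappa^j\wedge\Omega
    =j\,u\wedge Ju\wedge\kappa^{j-1}\wedge\Omega
    \qquad\text{on $\mfk$.}
  \end{equation}
  On $\mfk/\mfh$, the form
  $\kappa'=\kappa-\abs u_\kappa^{-2}\,u\wedge Ju$ is semi-positive of
  rank $f-1\geqslant j$.  As $(u\wedge Ju)^2=0$,
  equation~\eqref{eq:last} says that $(\kappa')^j\wedge\Omega=0$
  on~$\mfk$.  This contradicts Lemma~\ref{le:transverse}.
\end{proof}

\subsection{Homogeneous spaces and their quotients}

\begin{proof}[Proof of the main result]
  For~(a), the invariant forms on $G/H$ are the $\Ad(H)$-invariant
  elements of~$\cA$.  Theorem~\ref{th:compatibility} provides a K\"ahler
  form in~$\cA$.  The compact group $\Ad(H)$ acts by automorphisms of
  $(\mfg,\mfh,J)$, so averaging over it gives an invariant K\"ahler form
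  on~$G/H$.

  For~(b), Proposition~\ref{pro:average} shows that $G$ is unimodular
  and that $G/H$ has an invariant SKT form and an invariant $p$-K\"ahler
  form.  The K\"ahler form given by~(a) descends to~$M$.
\end{proof}

By a theorem of Hano~\cite{Ha}, a left-invariant K\"ahler metric on a
unimodular Lie group is flat.  Combining this with Bieberbach's Theorem,
we obtain the following statement for trivial isotropy.  It applies in
particular to solvmanifolds of any dimension and any step.

\begin{corollary}
  Let $M=\Gamma\backslash G$ be a compact quotient of a connected Lie
  group by a discrete subgroup, with an invariant complex structure of
  complex dimension~$n$.  If $M$ has an SKT metric, then either $M$ is
  finitely covered by a complex torus, or $M$ is not $p$-K\"ahler for
  any $1\leqslant p\leqslant n-1$. \qed
\end{corollary}

Finally, we show that unimodularity cannot be omitted from
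Theorem~\ref{th:compatibility} for any $p\geqslant2$.  The case $n=3$ is
\cite[Example~4.4]{FrSw}.

\begin{example}
  \label{ex:nonunimodular}
  Let $2\leqslant p\leqslant n-1$.  Consider the two-step solvable Lie
  algebra $\mfg=\mathfrak n\oplus(n-2)\aff_\bR$, where $\mathfrak n$ is
  the direct sum of the three-dimensional Heisenberg algebra and~$\bR$,
  and take $\mfh=0$.  There is a basis $e^1,\dots,e^4$,
  $x^1,y^1,\dots,x^{n-2},y^{n-2}$ of $\mfg^*$ whose only non-zero
  differentials are
  \begin{equation*}
    de^3=e^{12},\qquad dy^a=x^a\wedge y^a.
  \end{equation*}
  Put $Je^1=e^2$, $Je^3=e^4$ and $Jx^a=y^a$.  The differential of each
  $(1,0)$-form has type $(1,1)$, so $J$ is integrable.  Let
  \begin{equation*}
    \omega=e^{12}+e^{34},\qquad
    \kappa=\sum_ax^a\wedge y^a,\qquad
    \mu=\sum_a(e^3\wedge x^a+e^4\wedge y^a).
  \end{equation*}
  These are $(1,1)$-forms, with $d\omega=e^{124}$ and $d\kappa=0$.  As
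  $e^{123}$ is closed, $\omega+\kappa$ is an SKT form.

  We have $d(e^{12}\wedge\mu)=-e^{124}\wedge\kappa$, so for each
  $A\in\bR$ the $(p,p)$-form
  \begin{equation*}
    \Omega=\kappa^p+\bigl(\omega\wedge\kappa+e^{12}\wedge\mu
    +A\,e^{1234}\bigr)\wedge\kappa^{p-2}
  \end{equation*}
  is closed.  Regard $\Omega$ as a Hermitian form on $(p,0)$-vectors,
  and write such a vector as $v_0+v_1+v_2$, where $v_i$ has $i$ factors
  from~$\mathfrak n$.  With norms taken for $\omega+\kappa$, the forms
  $\kappa^p$, $\omega\wedge\kappa^{p-1}$ and
  $e^{1234}\wedge\kappa^{p-2}$ give positive multiples of
  $\abs{v_0}^2$, $\abs{v_1}^2$ and $\abs{v_2}^2$.  The remaining term
  has degree three in $\mathfrak n^*$, so it only pairs $v_1$
  with~$v_2$.  For large $A$ the Hermitian form is positive definite,
  and $\Omega$ is a $p$-K\"ahler form.

  However, $(\mfg,J)$ has no K\"ahler form.  The restriction $\sigma$ of
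  such a form to the unimodular subalgebra $\mathfrak n$ would satisfy
  $d(e^3\wedge\sigma)=e^{12}\wedge\sigma>0$, contrary to
  Lemma~\ref{le:Stokes}.
\end{example}

\end{document}
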